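# A short proof of the Marks–Šťovíček correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marks and Šťovíček proved that the functorially finite torsion classes of a finite dimensional algebra correspond to the functorially finite wide subcategories that generate a functorially finite torsion class. We prove this from the definitions, in four short lemmas. One lemma, applied twice, shows that the two assignments are mutually inverse. The proof uses no τ-tilting theory, Ext-projective modules, bricks, radicals of endomorphism rings or theorem of Smalø. We also give a direct proof of the accompanying classification of universal localisations.

## 1. Introduction

Let $A$ be a finite dimensional algebra over any field. Modules are finite dimensional left modules unless stated otherwise, and classes of modules are closed under isomorphism.

A *torsion class* is a class containing $0$ and closed under quotients and extensions. A *wide subcategory* is a class containing $0$ and closed under kernels, cokernels and extensions, hence also under images. A *left $\mathcal C$-approximation* of $X$ is a map $X\to C$, with $C\in\mathcal C$, through which every map from $X$ to a module in $\mathcal C$ factors. Right approximations are dual. The class $\mathcal C$ is *functorially finite* if every module has both.

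Write $\operatorname{gen}\mathcal C$ for the quotients of finite direct sums of modules in $\mathcal C$, and $\operatorname{filt}\mathcal C$ for the modules having a filtration with factors in $\mathcal C$. Let $\mathsf T(\mathcal C)$ be the smallest torsion class containing $\mathcal C$. It equals $\operatorname{filt}(\operatorname{gen}\mathcal C)$, the class used in [MS], because a surjection carries a filtration with factors in $\operatorname{gen}\mathcal C$ to another such filtration. For a torsion class $\mathcal T$, Ingalls and Thomas [IT] defined
$$\alpha(\mathcal T)=\{X\in\mathcal T \mid \ker g\in\mathcal T\text{ for all } g\colon Y\to X\text{ with }Y\in\mathcal T\}.$$

**Theorem A** ([MS, Theorem 3.10]). *The maps $\alpha$ and $\mathsf T$ are mutually inverse bijections between*

1. *functorially finite torsion classes, and*
2. *functorially finite wide subcategories $\mathcal W$ such that $\mathsf T(\mathcal W)$ is functorially finite.*

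### Previous proofs

That $\alpha(\mathcal T)$ is wide is [IT, Proposition 2.12]. Beyond this, the theorem rests on three assertions, for $\mathcal W$ wide and $\mathcal T$ a functorially finite torsion class:

- (I) $\alpha(\mathsf T(\mathcal W))=\mathcal W$;
- (II) $\mathsf T(\alpha(\mathcal T))=\mathcal T$;
- (III) $\alpha(\mathcal T)$ is functorially finite.

Marks and Šťovíček prove (I) by three inductions on filtration length. Their argument works in any abelian length category [AP]. For (II) and (III) they take the minimal approximation sequence $A\to T_0\to T_1\to0$ and analyse its Ext-projective and split projective summands, using [AIR]. They show that $\alpha(\mathcal T)=\{X\in\mathcal T\mid\operatorname{Hom}(T_1,X)=0\}$. Then (III) follows from Smalø's theorem [Sm], and (II) from an argument with the radical of $\operatorname{End}(T_0)$.

Later approaches go through semibricks, that is, sets of pairwise Hom-orthogonal modules whose endomorphism rings are division rings. Asai [As] relates these to τ-tilting modules. Enomoto [E1] avoids τ-tilting theory and recovers the bijection when there are finitely many torsion classes. He notes that his method does not detect functorial finiteness.

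The most elementary earlier route to (II) that I know uses Ringel's report [R2, §5]. There a generator $M$ of $\mathcal T$ is filtered by the powers of $\operatorname{rad}\operatorname{End}(M)$ and replaced by $M/(\operatorname{rad}\operatorname{End}M)M$. Iterating produces a generating semibrick. Its extension closure is wide by [R1, 1.2], and (I) then gives (II). This argument does not give (III).

### What is new

The theorem is that of [MS]. The proof is simplified in three places.

1. **One lemma gives both (I) and (II).** We prove (I) without assuming closure under extensions, or even under direct sums (Lemma 2). Treating kernels and cokernels in the same induction makes this stronger statement shorter to prove than the original. It also removes the need for the theorem of [R1].

2. **A smallest generator is enough.** For any endomorphism $f$ of $M$, the modules $M$ and $M/(\ker f\cap\operatorname{im}f)$ generate the same torsion class. It follows that Lemma 2 applies to the direct summands of a smallest generator (Lemma 3). This observation replaces the analysis of $T_0$ and $T_1$ in [MS], and the iterated radical filtration in [R2].

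3. **The approximations are written down directly.** A left approximation is obtained by factoring out one minimal submodule, and a right approximation by factoring out one maximal submodule (Lemma 4). Neither $T_1$ nor Smalø's theorem is needed.

Section 2 is the whole proof of Theorem A. It quotes no result and includes the Ingalls–Thomas lemma. Section 3 proves the other principal result of [MS], on universal localisations.

## 2. Proof of Theorem A

**Lemma 1** (Ingalls–Thomas). *Let $\mathcal T$ be a torsion class. If $U\subseteq X$ with $U\in\mathcal T$ and $X\in\alpha(\mathcal T)$, then $U\in\alpha(\mathcal T)$. Moreover, $\alpha(\mathcal T)$ is wide.*

*Proof.* The first claim is immediate from the definition, and it gives closure under kernels. Let $Y\in\mathcal T$.

*Cokernels.* Let $U\subseteq X$ be the image of a map in $\alpha(\mathcal T)$, and let $g\colon Y\to X/U$. The pullback $Y'=Y\times_{X/U}X$ is an extension of $Y$ by $U$, so it lies in $\mathcal T$. Hence $\ker g\cong\ker(Y'\to X)\in\mathcal T$.

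*Extensions.* Let $U\subseteq X$ with $U,\,X/U\in\alpha(\mathcal T)$, and let $g\colon Y\to X$. Then $Y'=\ker(Y\to X/U)\in\mathcal T$, so $\ker g=\ker(Y'\to U)\in\mathcal T$. ∎

**Lemma 2.** *If a class $\mathcal C$ contains the kernel and the cokernel of every map between its members, then $\alpha(\mathsf T(\mathcal C))=\operatorname{filt}\mathcal C$.*

*Proof.* Put $\mathcal T=\mathsf T(\mathcal C)$. Every nonzero $Y\in\mathcal T$ receives a nonzero map from a module in $\mathcal C$. Otherwise the torsion class $\{Z\mid\operatorname{Hom}(Z,Y)=0\}$ would contain $\mathcal C$, and hence $Y$. We claim:

$(*)$ *If $g\colon Y\to C$ with $Y\in\mathcal T$ and $C\in\mathcal C$, then $\ker g\in\mathcal T$ and $\operatorname{coker}g\in\mathcal C$.*

We use induction on $\dim Y$, the case $Y=0$ being clear. Choose a nonzero $h\colon C'\to Y$ with $C'\in\mathcal C$. Both $\ker gh$ and $\operatorname{coker}gh$ lie in $\mathcal C$, so the induction hypothesis applies to the map $\bar g\colon\operatorname{coker}h\to\operatorname{coker}gh$ induced by $g$. Thus $\operatorname{coker}g\cong\operatorname{coker}\bar g\in\mathcal C$, and the exact sequence
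$$\ker gh\xrightarrow{\ h\ }\ker g\longrightarrow\ker\bar g\longrightarrow0$$
shows that $\ker g\in\mathcal T$. This proves $(*)$.

By $(*)$ we have $\mathcal C\subseteq\alpha(\mathcal T)$, so $\operatorname{filt}\mathcal C\subseteq\alpha(\mathcal T)$ by Lemma 1.

Conversely, let $0\ne X\in\alpha(\mathcal T)$, and choose a nonzero $h\colon C\to X$ with $C\in\mathcal C$. Then $\ker h\in\mathcal T$, and $(*)$ applied to $\ker h\hookrightarrow C$ gives $\operatorname{im}h\in\mathcal C$. By Lemma 1, $X/\operatorname{im}h\in\alpha(\mathcal T)$. Induction on $\dim X$ gives $X\in\operatorname{filt}\mathcal C$. ∎

**Lemma 3.** *Let $\mathcal T=\mathsf T(M)$, with $M$ of least possible dimension. Then the class of direct summands of $M$ contains the kernel and the cokernel of every map between its members.*

*Proof.* Let $f\in\operatorname{End}(M)$ and $N=\ker f\cap\operatorname{im}f$. Both $\operatorname{im}f\cong M/\ker f$ and $M/\operatorname{im}f$ are quotients of $M/N$. So $M\in\mathsf T(M/N)$, and therefore $\mathsf T(M/N)=\mathcal T$. Minimality forces $N=0$. Hence $M=\ker f\oplus\operatorname{im}f$, and $\operatorname{coker}f\cong\ker f$ is a direct summand of $M$.

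Now let $u\colon C\to C'$ be a map between direct summands of $M$, and let $f$ be the composite $M\twoheadrightarrow C\xrightarrow{u}C'\hookrightarrow M$. Then $\ker u$ is a direct summand of $\ker f$, and $\operatorname{coker}u$ is a direct summand of $\operatorname{coker}f$. ∎

We will use the following remark twice. If a class $\mathcal X$ admits a left approximation $A\to G$, then $\mathcal X\subseteq\operatorname{gen}G$, because each surjection $A^m\to X$ with $X\in\mathcal X$ factors through $G^m$.

**Lemma 4.** *If a torsion class $\mathcal T$ is functorially finite, then so is $\mathcal W=\alpha(\mathcal T)$.*

*Proof.* Let $X$ be a module.

*Left approximation.* Take a left $\mathcal T$-approximation $X\to Y$, and a submodule $N\subseteq Y$ minimal subject to $Y/N\in\mathcal W$. Let $g\colon Y\to W$ with $W\in\mathcal W$. The module $Y/(N\cap\ker g)$ lies in $\mathcal T$ and embeds in $Y/N\oplus W$, so it lies in $\mathcal W$ by Lemma 1. By minimality, $N\subseteq\ker g$. Hence $X\to Y/N$ is a left $\mathcal W$-approximation.

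*Right approximation.* Let $A\to G$ be a left $\mathcal W$-approximation, so that $\mathcal W\subseteq\operatorname{gen}G$. Choose $u\colon G^n\to X$ whose components span $\operatorname{Hom}(G,X)$. The submodules of $G^n$ that lie in $\mathcal W$ are closed under sums, so there is a largest one, $K$, contained in $\ker u$. Then $G^n/K\in\mathcal W$, and $u$ induces $\bar u\colon G^n/K\to X$.

Let $g\colon W\to X$ with $W\in\mathcal W$. Choose a surjection $\pi\colon G^m\to W$ and write $g\pi=us$ with $s\colon G^m\to G^n$. The submodule $s(\ker\pi)$ lies in $\mathcal W$ and is contained in $\ker u$, hence in $K$. So $s$ induces $\bar s\colon W\to G^n/K$ with $\bar u\bar s=g$. Thus $\bar u$ is a right $\mathcal W$-approximation. ∎

**Proof of Theorem A.** If $\mathcal W$ is wide, Lemma 2 gives $\alpha(\mathsf T(\mathcal W))=\operatorname{filt}\mathcal W=\mathcal W$.

Let $\mathcal T$ be a functorially finite torsion class. By Lemmas 1 and 4, $\alpha(\mathcal T)$ is wide and functorially finite. Since $A$ has a left $\mathcal T$-approximation, $\mathcal T=\mathsf T(M)$ for some $M$. Choose $M$ of least dimension. By Lemma 3, Lemma 2 applies to the class of direct summands of $M$, and gives $M\in\alpha(\mathcal T)$. Hence $\mathsf T(\alpha(\mathcal T))=\mathcal T$.

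So $\alpha$ and $\mathsf T$ map the two sets into each other and are mutually inverse. ∎

**Corollary.** *If every torsion class is functorially finite, then so is every wide subcategory, and $\alpha$ is a bijection from all torsion classes to all wide subcategories.*

*Proof.* Every wide $\mathcal W$ equals $\alpha(\mathsf T(\mathcal W))$. Apply Lemma 4 and Theorem A. ∎

The hypothesis holds when $A$ is representation finite, since each torsion class is then the additive closure of one module. By [DIJ, Theorem 3.8], it also holds whenever there are only finitely many functorially finite torsion classes. This gives [MS, Corollary 3.11], which uses the same citation.

**Remarks.** Lemmas 1 and 2, applied to a semibrick together with $0$, recover Ringel's theorem [R1, 1.2] that its extension closure is wide. Lemma 3 recovers the existence of a generating semibrick [R2, 5.6]: take the indecomposable summands of $M$. That a wide subcategory with left approximations also has right approximations is known; see [E2, Proposition 4.12].

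## 3. Universal localisations

For a ring epimorphism $A\to B$, let $\mathcal X_B$ be the class of finite dimensional $A$-modules that are restrictions of $B$-modules. Two ring epimorphisms from $A$ are *equivalent* if their targets are isomorphic as rings under $A$.

For a map $\sigma$ between finitely generated projective modules, put
$$\mathcal D_\sigma=\{X\mid\operatorname{Hom}(\sigma,X)\text{ is surjective}\}.$$
This is a torsion class by the snake lemma, and $\operatorname{Ext}^1(\operatorname{coker}\sigma,X)=0$ for $X\in\mathcal D_\sigma$. A module $M$ is *silting* [AMV] if $\operatorname{gen}M=\mathcal D_\rho$ for some projective presentation $\rho$ of $M$. It is *basic* if its indecomposable summands are pairwise non-isomorphic.

**Theorem B** ([MS, Proposition 4.4 and Theorem 4.5]).

(a) *Let $A\to B$ be a ring epimorphism with $\dim B<\infty$ and $\operatorname{Tor}_1^A(B,B)=0$, and suppose that $\mathsf T(\mathcal X_B)$ is functorially finite. Then $A\to B$ is equivalent to the universal localisation at a single map $\sigma$ with $\operatorname{Hom}_{D(A)}(\sigma,\sigma[1])=0$.*

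(b) *If $A$ is representation finite, then every universal localisation has this form, and the following sets are in bijection:*

1. *isomorphism classes of basic silting modules;*
2. *torsion classes;*
3. *wide subcategories;*
4. *equivalence classes of ring epimorphisms $A\to B$ with $\operatorname{Tor}_1^A(B,B)=0$;*
5. *equivalence classes of universal localisations of $A$.*

The proof in [MS] uses [AIR], a triangle in the derived category, and a computation of the localised ring from [AMV2]. We need only the following classical facts, which are also used there.

- **(F1)** Restriction along a ring epimorphism $A\to B$ is fully faithful on modules of any dimension. If $\operatorname{Tor}_1^A(B,B)=0$, it induces isomorphisms on $\operatorname{Ext}^1$ [Sch, Theorem 4.8], so $\mathcal X_B$ is wide.
- **(F2)** The universal localisation $A\to A_\Sigma$ at a set $\Sigma$ of maps between finitely generated projectives is a ring epimorphism with $\operatorname{Tor}_1^A(A_\Sigma,A_\Sigma)=0$. Its modules, of any dimension, are the $A$-modules $X$ with $\operatorname{Hom}(\sigma,X)$ bijective for all $\sigma\in\Sigma$ [Sch, Chapter 4].
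- **(F3)** If $A$ is representation finite, every ring epimorphism $A\to B$ has $\dim B<\infty$ [GP, Corollary 2.3].

If $\dim B<\infty$, then $\mathcal X_B$ determines $A\to B$ up to equivalence. Indeed, by (F1) the pair $(B,1)$ represents the forgetful functor on $\mathcal X_B$, and $B\cong\operatorname{End}_A(B)^{\mathrm{op}}$ by evaluation at $1$.

**Proposition 5.** *Let $\mathcal T$ be a functorially finite torsion class. There is a map $\sigma$ between finitely generated projectives such that*
$$\mathcal X_{A_\sigma}=\alpha(\mathcal T),\qquad \dim A_\sigma<\infty,\qquad \operatorname{Hom}_{D(A)}(\sigma,\sigma[1])=0.$$
*Moreover, $\mathcal T=\operatorname{gen}M$ for a silting module $M$.*

*Proof.* Take a left $\mathcal T$-approximation $\phi\colon A\to T_0$ with $\dim T_0$ least, and put $t=\phi(1)$. By minimality:

$(\dagger)$ *No proper submodule of $T_0$ that lies in $\mathcal T$ contains $t$.*

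For an $A$-module $X$ of any dimension, let $e_X\colon\operatorname{Hom}(T_0,X)\to X$ be evaluation at $t$. For finite dimensional $X$, this map is surjective exactly when $X\in\mathcal T=\operatorname{gen}T_0$.

*Step 1: for $X\in\mathcal T$, the map $e_X$ is injective if and only if $X\in\alpha(\mathcal T)$.*

Let $X\in\alpha(\mathcal T)$, and let $h\colon T_0\to X$ satisfy $h(t)=0$. Then $\ker h\in\mathcal T$, so $h=0$ by $(\dagger)$.

Conversely, let $e_X$ be injective, and let $g\colon Y\to X$ with $Y\in\mathcal T$. Write $y\in\ker g$ as $h(t)$ with $h\colon T_0\to Y$. Then $gh(t)=0$, so $gh=0$. Thus $e_{\ker g}$ is surjective, and $\ker g\in\mathcal T$.

*Step 2: a minimal projective presentation $d\colon P_1\to P_0$ of $T_0$ satisfies $\mathcal T\subseteq\mathcal D_d$.* This goes back to Auslander and Smalø [AS]; we include a proof.

Let $p\colon E\to T_0$ be surjective with $E\in\mathcal T$. Since $e_E$ is surjective, there is $s\colon T_0\to E$ with $ps(t)=t$. By $(\dagger)$, $ps$ is surjective, hence invertible, so $p$ splits. Therefore $\operatorname{Ext}^1(T_0,\mathcal T)=0$.

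Now let $f\colon P_1\to X$ with $X\in\mathcal T$, and put $N=f(\ker d)$. The induced map $\operatorname{im}d\to X/N$ extends to $P_0$, and the extension lifts to $g\colon P_0\to X$. The map $f'=f-gd$ satisfies
$$f'(P_1)\subseteq N=f'(\ker d)\subseteq f'(\operatorname{rad}P_1)=\operatorname{rad}f'(P_1).$$
By Nakayama's lemma $f'=0$, that is, $f=gd$.

*Step 3: the map $\sigma$.* Lift $\phi$ to $\psi\colon A\to P_0$ and put
$$\sigma=(d,\psi)\colon P_1\oplus A\to P_0.$$
This is the cone considered in [MS, Lemma 4.3], without the summand added there.

The map $\operatorname{Hom}(\sigma,X)$ has components $\operatorname{Hom}(d,X)$ and $\operatorname{Hom}(\psi,X)$. The kernel of the first is $\operatorname{Hom}(T_0,X)$, and the second restricts on this kernel to $e_X$. So, for $X$ of any dimension:

- $\operatorname{Hom}(\sigma,X)$ is injective if and only if $e_X$ is;
- $\operatorname{Hom}(\sigma,X)$ is surjective if and only if both $\operatorname{Hom}(d,X)$ and $e_X$ are.

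Step 2 now gives $\mathcal D_\sigma=\mathcal T$. Step 1 and (F2) then give $\mathcal X_{A_\sigma}=\alpha(\mathcal T)$.

*Step 4: $R=A_\sigma$ is finite dimensional.* By (F2), $e_R$ is bijective, so $1=u(t)$ for some $u\colon T_0\to R$. The image $S=u(T_0)$ lies in $\mathcal T$, and $e_S$ is injective because $S\subseteq R$. Hence $S\in\alpha(\mathcal T)=\mathcal X_R$. By (F1) the inclusion $S\subseteq R$ is $R$-linear. Since $1\in S$, we get $S=R$.

*Step 5: the remaining claims.* Write $P=P_1\oplus A$, and let $q\colon P_0\to\operatorname{coker}\sigma$ be the projection. We have $\operatorname{coker}\sigma=\operatorname{coker}\phi\in\mathcal T=\mathcal D_\sigma$. So for any $f\colon P\to P_0$, the map $qf$ factors through $\sigma$. By projectivity of $P_0$, $qf=qa\sigma$ for some $a\in\operatorname{End}(P_0)$. By projectivity of $P$, $f-a\sigma=\sigma b$ for some $b\in\operatorname{End}(P)$. Thus every chain map $\sigma\to\sigma[1]$ is null-homotopic, and $\operatorname{Hom}_{D(A)}(\sigma,\sigma[1])=0$.

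Finally, $M=T_0\oplus\operatorname{coker}\sigma$ has the presentation $d\oplus\sigma$, and $\mathcal D_{d\oplus\sigma}=\mathcal D_d\cap\mathcal D_\sigma=\mathcal T=\operatorname{gen}M$. ∎

**Proof of Theorem B.** (a) Apply Proposition 5 to $\mathcal T=\mathsf T(\mathcal X_B)$. By (F1) and Lemma 2, $\mathcal X_B=\alpha(\mathcal T)=\mathcal X_{A_\sigma}$. Both rings are finite dimensional, so the two epimorphisms are equivalent.

(b) The Corollary gives the bijection between (2) and (3). By (F1) and (F3), $B\mapsto\mathcal X_B$ is an injection from (4) to (3). It is surjective by the Corollary, Proposition 5 and (F2). By (F2), the set (5) is contained in (4). By (F3) and (a), every member of (4) is a universal localisation of the stated form. So (4) and (5) coincide.

It remains to see that $M\mapsto\operatorname{gen}M$ is a bijection from (1) to (2). This is due to [AIR, Theorem 2.7] and [AMV], and it now takes only a few lines.

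*Surjectivity.* Proposition 5 provides a silting module for each torsion class. A projective presentation $\rho$ of a module $M$ is a direct sum of minimal presentations of its indecomposable summands, an isomorphism, and a map $P'\to0$. Deleting repeated summands makes $M$ basic and changes neither $\operatorname{gen}M$ nor $\mathcal D_\rho$.

*Injectivity.* Let $M$ and $M'$ be basic silting modules with $\operatorname{gen}M'=\operatorname{gen}M=\mathcal D_\rho$, where $\rho$ presents $M$. Choose $u\colon M^n\to M'$ whose components span $\operatorname{Hom}(M,M')$. It is surjective; let $K$ be its kernel. The snake lemma gives an exact sequence
$$\operatorname{Hom}(M,M^n)\to\operatorname{Hom}(M,M')\to\operatorname{coker}\operatorname{Hom}(\rho,K)\to\operatorname{coker}\operatorname{Hom}(\rho,M^n)=0.$$
The first map is surjective, so $K\in\mathcal D_\rho=\operatorname{gen}M'$. Since $M'$ is silting, $\operatorname{Ext}^1(M',K)=0$, and $M'$ is a direct summand of $M^n$. By symmetry and the Krull–Schmidt theorem, $M\cong M'$. ∎
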